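\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\C{{\mathbb C}}
\def\Bir{{\rm Bir}}
\def\Aut{{\rm Aut}}
\def\pf{{\bf\noindent Proof:} }
\def\qed{$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip{\bf #1}}

\begin{document}
\title{\bf Injective 1-cocycles and rational solutions to the Quantum Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soloviev described nondegenerate set-theoretical solutions to the Quantum Yang-Baxter equation by bijective 1-cocycles. We extend this description from finite sets to complex algebraic varieties, where a solution is only a birational map. Such a map is a nondegenerate solution if and only if it comes from an injective 1-cocycle of abstract groups. This answers a question of Etingof. The word ``injective'' cannot be replaced by ``bijective''.
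\end{abstract}

\section{Introduction}

Let $X$ be a complex algebraic variety. A rational solution to the Quantum Yang-Baxter equation (QYBE) is a birational transformation $R$ of $X\times X$ with
$$R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.$$
In dimension zero these are the finite set-theoretical solutions of Drinfeld \cite{Dr}. Nondegenerate set-theoretical solutions were described by bijective 1-cocycles in \cite{ESS} in the unitary case, and by Lu, Yan and Zhu \cite{LYZ} and Soloviev \cite{S} in general. Soloviev attaches to a solution two groups and a bijective 1-cocycle $\pi:G_X\to A_X$, and deduces a characterization of solutions by 7-tuples of group theoretical data (\cite{S}, Theorems 2.5 and 2.7). The theory was later recast and refined in terms of skew braces \cite{GV,Ba}. Everywhere defined algebraic solutions are constructed from affine skew braces in \cite{MZL}.

Many solutions of interest, such as those coming from geometric crystals, have poles, and these results do not apply to them. Etingof \cite{E} defined structure groups for unitary rational solutions and showed that they act birationally on $X$. He pointed out that the diagonal map $T$ of \cite{ESS} need not exist, and asked for a version of the cocycle construction that would produce the geometric crystal solutions.

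We give such a version, and show that it produces all nondegenerate rational solutions, unitary or not. To a solution we attach abstract groups $G_X$, $A_X$ and an everywhere defined 1-cocycle $\pi:G_X\to A_X$, which for finite $X$ are those of \cite{S}. Our main result is that $\pi$ is always injective (Theorem \ref{main}). Conversely, injectivity suffices to recover both the QYBE and nondegeneracy. This gives a characterization of nondegenerate rational solutions by 7-tuples (Theorem \ref{tuples}).

The last section has two examples. The first is a solution on the affine line that comes from no bijective cocycle. The second is an explicit cocycle for the geometric crystal solutions.

Some of the tools are borrowed. The double of a solution is used for sets in \cite{LV}. Building a group from generic translations goes back to Weil \cite{W}. Turning a birational action into a true one by passing to all models is in the spirit of \cite{CC}. The use of right-angled Artin groups is modelled on \cite{HW}.

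\section{Structure groups}
\subsection{Construction of the structure groups}

A {\it variety} is a finite disjoint union of irreducible complex varieties. Birational maps are required to be bijective on the sets of components.

Fix a countable algebraically closed field $F_0\subset\C$ over which the given varieties and maps are defined. A {\it small field} is a countable algebraically closed subfield $F\supset F_0$ of $\C$. We write $F(a)$ for the least small field containing $F$ over which an object $a$ is defined. The {\it locus} of a point over $F$ is the least closed $F$-subvariety containing it. A point is {\it generic over $F$} if its locus is a whole component. ``Generic'' means generic over $F_0$, and ``generic over $a$'' means generic over $F_0(a)$. Points are {\it independent} if they form a generic point of the product. The set of generic points of $X$ is $X^{gen}$.

We use three standard facts without mention. The group $\Aut(\C/F)$ is transitive on the $F$-generic points of an irreducible $F$-variety, so auxiliary choices can be made independently of any countable data. An $\Aut(\C/F)$-equivariant map on these points is rational. A birational map defined over $F$ is a local isomorphism at each of them.

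\begin{definition}
A braided variety is a variety $X$ with a birational transformation $S$ of $X\times X$ such that $S_1S_2S_1=S_2S_1S_2$ on $X^3$. Write $S(x,y)=(y_1,x_1)$. We call $(X,S)$ nondegenerate, or a solution, if the maps $(x,y)\mapsto(x,y_1)$ and $(x,y)\mapsto(x_1,y)$ are birational.
\end{definition}

The corresponding solution to QYBE is $R(x,y)=(x_1,y_1)$. For independent $x,y$ we call $S(x,y)=(y_1,x_1)$ a {\it square}. Any two adjacent sides of a square are birational coordinates on the set of squares. Hence we can define $u_p,v_p,s_p\in\Bir(X)$ for generic $p$ by
$$u_y(x_1)=x,\qquad v_{x_1}(y)=y_1,\qquad s_p=u_p^{-1}v_p.$$
Put $S'(p,q)=(s_pq,p)$, and let $J_n(x_1,\dots,x_n)=(p_1,\dots,p_n)$, where $p_i=u_{x_n}^{-1}\cdots u_{x_{i+1}}^{-1}x_i$.

\begin{lemma}[cf. \cite{S}, Theorems 2.2 and 2.3]\label{derived}
(i) If $x,p$ are independent and $e$ is $u_x$ or $v_x$, then $es_pe^{-1}=s_{ep}$.

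(ii) $J_nS_iJ_n^{-1}=S'_i$.

(iii) For a square, $u_xu_y=u_{y_1}u_{x_1}$, $v_xv_y=v_{y_1}v_{x_1}$ and $v_xu_y=u_{y_1}v_{x_1}$.
\end{lemma}
\pf The first identity in (iii) is the last component of the braid relation. It gives $J_3S_2J_3^{-1}=S'_2$, while
$$J_3S_1J_3^{-1}(p,q,z)=(u_z^{-1}s_{u_zp}u_zq,\ p,\ z).$$
The middle component of the braid relation for these two maps is $u_z^{-1}s_{u_zp}u_z=s_p$. This gives (ii). So $S'$ is braided, i.e. $s_ps_qs_p^{-1}=s_{s_pq}$, and (i) follows. The rest of (iii) follows from its first identity and (i). \qed

Let $V=X\sqcup\bar X$, where $\bar X$ is a second copy of $X$ and $\bar{\bar x}=x$. Extend $S$ to $V\times V$ by reflecting squares:
\begin{equation}\label{reflect}
S(\bar x,y_1)=(y,\bar x_1),\qquad S(x_1,\bar y)=(\bar y_1,x),\qquad S(\bar x_1,\bar y_1)=(\bar y,\bar x).
\end{equation}

\begin{lemma}
$(V,S)$ is a solution.
\end{lemma}
\pf Birationality and nondegeneracy are clear. The braid relation on $X$ says that a generic triple labels the edges of a cube so that all six faces are squares. Suppose three edges are birational coordinates on the set of such cubes and two of them are adjacent. Then either of the two may be replaced by the opposite edge of the face they span. It follows that the three edges at any vertex are birational coordinates, and so are the three edges of any path between opposite vertices. Reflecting the cube in the coordinate directions now gives the braid relation on every component of $V^3$. \qed

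From now on $u_p,v_p,s_p$ act on $V$, and $p\in V^{gen}$. They preserve $X$. Formulas (\ref{reflect}) hold for all squares in $V$, and give
\begin{equation}\label{bars}
u_{\bar p}=u_p^{-1},\qquad v_{\bar p}=v_p^{-1},\qquad u_{y_1}\bar x_1=\bar x,\qquad v_x\bar y=\bar y_1.
\end{equation}
Let $U\subset\Bir(V)$ be the group generated by the $u_p$, and $\Pi$ the group generated by the $u_p$ and $v_p$.

\begin{definition}
The derived structure group $A_X$ has generators $(e,x)$, $e\in U$, $x\in X^{gen}$, and relations
$$(eu_y,x)=(e,u_yx),\qquad (e,x)(e,y)=(e,s_xy)(e,x)$$
for independent $x,y$. The group $U$ acts on it by $e'(e,x)=(e'e,x)$. Put $\psi_A(x)=(1,x)$. The structure group $G_X$ is the subgroup of $U\ltimes A_X$ generated by the elements $\psi_G(x)=u_x\psi_A(x)$, $x\in X^{gen}$.
\end{definition}

Write $g\in G_X$ as $u_g\pi(g)$ with $u_g\in U$, $\pi(g)\in A_X$, and let $g*a=u_g(a)$. Then $\pi\psi_G=\psi_A$, and $\pi$ is a 1-cocycle:
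\begin{equation}\label{cocycle}
\pi(gh)=(h^{-1}*\pi(g))\,\pi(h).
\end{equation}
By Lemma \ref{derived}, the rules $g\mapsto u_g$ and $(e,x)\mapsto es_xe^{-1}$ define a homomorphism $G_X\ltimes A_X\to\Bir(X)$.

\medskip
{\noindent\underline{Remark.}} If $X$ is finite, any two points are independent, and $A_X$ is the derived structure group of \cite{S}. The structure group of \cite{S} maps onto $G_X$ compatibly with the cocycles. By \cite{S}, Theorem 2.5, this map is an isomorphism and $\pi$ is bijective.

\subsection{Injective 1-cocycle}

\begin{theorem}\label{main}
For every nondegenerate braided variety $(X,S)$ the 1-cocycle $\pi:G_X\to A_X$ is injective.
\end{theorem}

The difficulty is that an element of $G_X$ is a word in points that need not be independent, so $S$ cannot be applied to it. We shall map $A_X$ to an extension of a right-angled Artin group by a group $K$ of generic translations. We then show that the usual reduction of words in the Artin group can be carried out on paths of birational maps, after these are moved to general position.

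\medskip
\pf

\step{Generic elements.}
Let $H\subset\Pi\times\Pi$ be generated by the elements $\psi(p)=(u_p,v_p)$, $p\in V^{gen}$. For $h=(u_h,v_h)\in H$ put $s_h=u_h^{-1}v_h$, and write $h*$ for the action of $u_h$. For generic $w=J_n(x_1,\dots,x_n)\in V^n$, $n\ge0$, put $\mu(w)=\psi(x_1)\cdots\psi(x_n)$. Let $M\subset H$ be the set of all $\mu(w)$.

We identify birational maps with the Chow points of their graphs. The locus over $F_0$ of an element of $M$ is called its {\it type}. An $F$-generic point of a type equals $\mu(w)$ for some $F$-generic $w$.

By Lemma \ref{derived}, $\mu$ is invariant under the maps $S'_i$. Also $\mu(w,w')=\mu(b*w)b$ with $b=\mu(w')$, and $s_{\mu(p_1,\dots,p_n)}=s_{p_1}\cdots s_{p_n}$. Let $a=\mu(w)$ and let $p$ be generic over $w$. Moving $p$ across $w$ in $(w,p)$ and in $(p,w)$, we get
$$\mu(u_pw)\psi(p)=\psi(v_ap)\,a,\qquad \mu(v_pw)\psi(p)=\psi(u_ap)\,a.$$
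The right sides depend only on $a$ and $p$. So $e\mu(w)=\mu(ew)$ defines an action of $\Pi$ by birational maps between types.

To make this action everywhere defined, identify a point of $V^{gen}$ or $M$ with its local ring in its component or type, and let $\Pi$ act on all subrings of the function fields. Thus for $a,b\in M$ the equality $ea=b$ means that $e$ is a local isomorphism at $a$ with value $b$.

For $h\in H$ and $a\in M$ generic over $h$, put
$$a\bullet h=(h*a)\,h.$$
In such products $p$ stands for $\psi(p)$. If $a,b\in M$ and the pair $(a,b)$ is generic over $h\in H$ and $e\in\Pi$, then $a\bullet b\in M$ and
\begin{equation}\label{rules}
\begin{gathered}
(a\bullet b)\bullet h=a\bullet(b\bullet h),\qquad a\bullet b=(s_ab)\bullet a,\qquad s_{a\bullet b}=s_as_b,\\
e(a\bullet b)=ea\bullet eb,\qquad s_{ea}=es_ae^{-1}.
\end{gathered}
\end{equation}

Put $p^-=u_p^{-1}\bar p$. For a square, (\ref{bars}) and Lemma \ref{derived}(iii) give $u_y(x_1^-)=x^-$ and $v_{x_1}(y^-)=y_1^-$. Therefore, if $p$ is generic over $e$ and $h$,
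\begin{equation}\label{minus}
e(p^-)=(ep)^-,\qquad (p\bullet h)*p^-=\overline{h*p}.
\end{equation}

The product $\bullet$ is cancellative. Indeed, $a\bullet h$ and $h$ obviously determine $a$. By (\ref{minus}), $p\bullet h$ and $p$ determine $h*p$, hence $h$. By induction, $a\bullet h=a\bullet h'$ implies $h=h'$ when $a$ is generic over $(h,h')$.

\step{Generic translations.}
For a small field $F$ and a type $Z$, let $M(F,Z)$ consist of all $y\bullet z$ with $y\in M$, $z\in Z$ and $(y,z)$ generic over $F$. By (\ref{rules}) it also contains $z\bullet y$. So these sets form a base of a $\Pi$-invariant filter on $M$. The words {\it almost all} refer to this filter.

A {\it germ} is a map $z\mapsto z^\ell$ from $M$ to the set of subrings above, defined for almost all $z$. Maps that agree for almost all $z$ are identified. The group $\Pi$ acts on germs by $(ez)^{e(\ell)}=e(z^\ell)$. An element $a\in M$ defines the germ $z\mapsto z\bullet a$, also denoted by $a$. This is compatible with the action of $e$ when $a$ is generic over $e$. Hence (\ref{minus}) also holds for germs, with the same proof.

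Consider germs $k$ with the following property: for some $F$, $Z$ and all $z\in M(F,Z)$, the element $z^k$ lies in $M$ and is generic over $F$, and
\begin{equation}\label{K}
F(z^k)=F(z),\qquad (y\bullet z)^k=y\bullet z^k\ \mbox{ for all $y\in M$ generic over $F(z)$.}
\end{equation}
The property persists when $F$ is enlarged. It implies that the preimage under $k$ of a set of the filter belongs to the filter. So $z^{k\ell}=(z^k)^\ell$ defines a germ $k\ell$ for any germ $\ell$, and the germs with this property form a monoid. Let $K$ be its group of invertible elements. It is stable under $\Pi$. The germs $e(a)$, $e\in\Pi$, $a\in M$, are injective, so their stabilizers in $K$ are trivial.

\begin{lemma}\label{transl}
(i) There is a $\Pi$-equivariant homomorphism $K\to\Pi$, $k\mapsto s_k$, such that $s_{z^k}=s_zs_k$ for almost all $z$.

(ii) Let $k$ satisfy (\ref{K}). If $y\in M$ is generic over $F$, then $(z\bullet y)^k=z^k\bullet s_k^{-1}y$ for almost all $z$. For almost all $y$ we have equalities of germs
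$$y^k=k\,(s_k^{-1}y)=s_y(k)\,y.$$

(iii) $s_k(l)=klk^{-1}$ for $k,l\in K$.

(iv) Let $a,b\in M$. If $z\bullet a=z'\bullet b$ for some $z,z'\in M$, each generic over $(a,b)$, then $a=kb$ as germs for some $k\in K$, and $s_a=s_ks_b$. This applies, in particular, if $Z\bullet a$ and $Z'\bullet b$ have the same closure for some types $Z,Z'$.
\end{lemma}
\pf (i) Let $y,z\in M(F,Z)$ be independent over $F$. Then $y\bullet z^k=(y\bullet z)^k=(s_yz)\bullet y^k$. Applying $s$ gives $s_z^{-1}s_{z^k}=s_y^{-1}s_{y^k}$, so this element does not depend on $z$.

(ii) By (\ref{rules}) and (\ref{K}),
\begin{align*}
(z\bullet y)^k&=(s_zy)\bullet z^k=z^k\bullet s_k^{-1}y,\\
(z\bullet y)^k&=y\bullet(s_y^{-1}z)^k=z^{s_y(k)}\bullet y.
\end{align*}
For $y\in M(F,Z)$ the left side equals $z\bullet y^k$.

(iii) By (ii), the germ of $y^{lk}$ is $lk\,(s_k^{-1}s_l^{-1}y)$. Applying (ii) twice to $(y^l)^k$, we find that it is also $k\,s_k^{-1}(l)\,(s_k^{-1}s_l^{-1}y)$. So $lk=k\,s_k^{-1}(l)$.

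(iv) Let $F=F_0(a,b)$ and let $Z$ be the type of $z$. Conjugate the given equality over $F$ and multiply it on the left by generic elements. We see that for each $w\in M(F,Z)$ there is $w^k$, generic over $F$, with $w\bullet a=w^k\bullet b$. It is unique by cancellation. Interchanging $a$ and $b$ gives the inverse germ, and (\ref{K}) follows from uniqueness. \qed

\step{Commutators are translations.}
The next lemma is the point at which we use the geometry of poles.

\begin{lemma}\label{comm}
(i) If $a\in M$ and $q\in V$ are independent, there is $\kappa\in K$ such that $s_aq=\kappa q$ and $a=\kappa\,(s_qa)$ as germs.

(ii) There is a $\Pi$-stable class of types, called saturated, that contains almost all $z\in M$ and has the following property. If $z$ has saturated type, $z$ and $p\in V$ are independent, and $p'$ is conjugate to $p$ over $F_0(z\bullet p)$, then $p'\in Kp$.
\end{lemma}
\pf Let $z\in Z$ and $p\in V$ be independent, and let $m(z,p)=z\bullet p$. Put
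$$N_p(z)=\{\delta\in T_pV:\ dm(0,\delta)\in dm(T_zZ\times0)\}.$$
By (\ref{rules}), $N_p(y\bullet z)\supset N_p(y)+N_p(z)$ for independent $y,z,p$. Hence there is a largest such space $N_p$, and $de(N_p)=N_{ep}$ when $p$ is generic over $e\in\Pi$. Call $Z$ saturated if $N_p(z)=N_p$ for all independent $z\in Z$, $p\in V$. This class is $\Pi$-stable and contains almost all $z$, since $V$ has finitely many components.

Let $P$ be the locus of $p\in V^{gen}$ over a small field $F$. Suppose that $T_pP\subset N_p$ and that $Z$ is saturated. Then the restriction of $m$ to $Z\times P$ has generic rank $\dim Z$, while $z\mapsto z\bullet p$ is injective. We conclude:

\begin{quote}
$(\dagger)$ The closure of $Z\bullet p$ is defined over $F$. It is the same for all $F$-generic points $p$ of $P$.
\end{quote}

For (ii) take $F=F_0(z\bullet p)$. Tangent vectors to $P$ lift to tangent vectors to a fibre of $m$, so they lie in $N_p$. Now apply $(\dagger)$ and Lemma \ref{transl}(iv).

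We turn to (i). For a family $h_t\in H$, the logarithmic derivative $(\partial h_t)h_t^{-1}$ is a rational vector field on $V\sqcup V$. We view it on a smooth projective model over $F_0$. Let $\omega_x$ be the logarithmic derivative of $\psi$ on $T_xV$, and let $W_x$ be its image. For $b\in M$, let $W(b)$ be the image of the tangent space to the type of $b$. The logarithmic derivative is injective on this tangent space, since distinct generic points of a type are distinct elements of $H$.

Let $W_x^0\subset W_x$ consist of the fields whose polar divisors are all defined over $F_0$. Let $W^0$ be the span of the $W_x^0$, $x\in V^{gen}$. Since $\omega$ is a rational section over $V\times(V\sqcup V)$, only finitely many such divisors occur, with bounded multiplicities. So $W^0$ is finite dimensional. Being stable under $\Aut(\C/F_0)$, it is already spanned by the $W_x^0$ with $x$ generic over any given small field.

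We claim that
\begin{equation}\label{nopoles}
\omega_y(\delta)\in W^0\quad\Longrightarrow\quad\delta\in N_y.
\end{equation}
Choose $b\in M$ with $\dim(W(b)\cap W^0)$ maximal, and let $y$ be generic over $b$. Write $b=\psi(x_1)\cdots\psi(x_n)$ with $(x_1,\dots,x_n)$ generic over $y$. By nondegeneracy there is a $q$, generic over the $x_i$, that becomes $y$ when moved to the front of $(x_1,\dots,x_n,q)$ by $S$. With $z=u_q^{-1}b$ we get
$$b\,\psi(q)=z\bullet q=\psi(y)\,z,\qquad y=v_zq.$$
Varying $z$ in $z\bullet q$ gives the logarithmic derivatives $W(b)$, and varying $q$ gives $\omega_y\circ dv_z$. Thus $W(z\bullet q)\supset W(b)+W_y$. By maximality $W_y^0\subset W(b)$ for all such $y$, so $W^0\subset W(b)$. If now $\omega_y(\delta)\in W^0$, then $dv_z^{-1}\delta\in N_q(z)$, whence $\delta\in N_y$. This proves (\ref{nopoles}).

Next let $p,q$ be independent, and put $q'=s_pq$, $x=u_qp$, $y=u_pq'$, $x'=v_{q'}p$. Then $S(x,q)=(y,p)$ and $S(y,p)=(x',q')$. So each of $x,x'$ is independent of $y$, and
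$$p\bullet q=\psi(x)\psi(q)=q'\bullet p=\psi(y)\psi(p)=\psi(x')\psi(q').$$
Vary $p$ with $q$ fixed, and let $\delta$ be the variation of $q'$. The logarithmic derivative of $p\bullet q$ lies in $W_x$. That of $q'\bullet p$ is the sum of $\omega_y(du_p\delta)$, coming from $q'$, and an element of $W_{x'}$, coming from $p$. Thus $\omega_y(du_p\delta)\in W_x+W_{x'}$. A polar divisor of this field is defined over $F_0(y)$, and also over $F_0(x)$ or $F_0(x')$. Hence it is defined over $F_0$. By (\ref{nopoles}), $\delta\in N_{q'}$.

Now let $z\in Z$ be generic over $q$, with $Z$ saturated, and put $q_1=s_zq$. By the last paragraph and the chain rule, the locus of $q_1$ over $F_0(q)$ is tangent to $N_{q_1}$. We have $z\bullet q=z_1\bullet q_1$, where $z_1=s_{q_1}z$ has saturated type $Z_1$. By $(\dagger)$, the closure of $Z_1\bullet q_1$ is defined over $F_0(q)$. It contains $z\bullet q$, hence $Z\bullet q$. As $\dim Z_1=\dim Z$, the two closures coincide, and $s_zq\in Kq$.

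For arbitrary $a$, apply this to the pairs $(z,s_aq)$ and $(z\bullet a,q)$ with almost any $z$. We get $s_aq=\kappa q$. Finally, for almost all $z$,
$$z^\kappa\bullet s_qa\bullet q=z^\kappa\bullet q\bullet a=z\bullet s_aq\bullet a=z\bullet a\bullet q,$$
and we cancel $q$. \qed

\step{An extension of a right-angled Artin group.}
Consider quadruples $\ell=(\ell^+,\ell^-,s_\ell,\epsilon)$, where $\ell^\pm$ are germs, $s_\ell\in\Pi$ and $\epsilon=\pm1$. The group $\Pi$ acts on the germs, conjugates $s_\ell$ and fixes $\epsilon$. Put
$$k\ell=(k\ell^+,\ s_\ell^{-1}(k^{-1})\ell^-,\ s_ks_\ell,\ \epsilon),\qquad \ell^{-1}=(\ell^-,\ell^+,s_\ell^{-1},-\epsilon).$$
By Lemma \ref{transl}(iii) this defines an action of $K\rtimes\Pi$, and $(k\ell)^{-1}=s_\ell^{-1}(k^{-1})\ell^{-1}$.

For $p\in V^{gen}$ let $[p]=(p,p^-,s_p,\epsilon)$, with $\epsilon=1$ on $X$ and $\epsilon=-1$ on $\bar X$. Then $[p]^{-1}=u_p^{-1}[\bar p]$. By (\ref{minus}), $e[p]=[ep]$ when $p$ is generic over $e$.

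Let $L$ be the set of all $k\,e[p]$. We call its elements {\it letters}. The group $K$ acts freely on $L$, since it acts freely on the first components. Letters $\ell,m$ are {\it adjacent} if $\ell\in Ke[p]$ and $m\in Ke[q]$ for some $e\in\Pi$ and independent $p,q$. Then $\ell^{-1}$ and $m$ are also adjacent, because $\bar p$ and $u_pq$ are independent.

\begin{lemma}\label{letters}
(i) If $p,q\in V^{gen}$ have the same sign and $p=kq$ as germs, then $[p]=k[q]$.

(ii) $s_k(\ell)=k\,s_\ell(k)^{-1}\ell$ for $k\in K$, $\ell\in L$.

(iii) For independent $p,q$ there is $\kappa\in K$ with $s_p[q]=\kappa[q]$ and $s_q[p]=\kappa^{-1}[p]$. If moreover $[q]\in K[p]$, then $s_p[p]=[p]$.
\end{lemma}
\pf (i) We have $s_p=s_ks_q$. Put $l=s_q^{-1}(k)$. We must show that $q^-=lp^-$. For almost any $y$ put $y'=(s_ly)^l$, so that $y'=ly$ as germs. Since $s_qy'=(s_py)^k$, we have
$$q\bullet y'=(s_py)^k\bullet q=(s_py)\bullet p=p\bullet y.$$
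Call this element $h$. By (\ref{minus}), $h*p^-$ is the germ of $yh^{-1}\in M$, and $h*q^-$ is the germ of $y'h^{-1}\in M$. Multiplying $z\bullet y'=z^l\bullet y$ on the right by $h^{-1}$ gives
$$(h*z)\bullet(y'h^{-1})=(h*z^l)\bullet(yh^{-1}).$$
That is, $h*q^-=h*(lp^-)$.

(ii) By Lemma \ref{transl}(iii) and equivariance we may assume $\ell=[p]$. For almost any $y$ put $y'=y^k$. By (i) and Lemma \ref{comm}(i), $s_y[p]=\kappa[p]$ and $s_{y'}[p]=\kappa'[p]$, where $y=\kappa(s_py)$ and $y'=\kappa'(s_py')$. Since $y'=s_y(k)y$, we get
$$\kappa'=s_y(k)\,\kappa\,(s_ps_y)(k)^{-1}=s_y\big(k\,s_p(k)^{-1}\big)\,\kappa.$$
The last step uses Lemma \ref{transl}(iii) and $s_\kappa=s_ys_ps_y^{-1}s_p^{-1}$. Now apply $s_y^{-1}$ to $s_ys_k[p]=\kappa'[p]$.

(iii) The first statement follows from (i) and Lemma \ref{comm}(i). If $p=kq$, then $z\bullet p=z^k\bullet q$ is generic over $p$ for almost all $z$. By Lemma \ref{transl}(iv) with $b=1$, the germ $p$ lies in $K$. So $s_p$ fixes it, by Lemma \ref{transl}(iii). Since $s_p[p]\in K[p]$, we get $s_p[p]=[p]$. \qed

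Let $\tilde A$ be the group generated by the group $K$ and the letters of sign $+1$, subject to
\begin{gather}
k\cdot\ell=k\ell,\qquad \ell\cdot k\cdot\ell^{-1}=s_\ell(k),\label{rel1}\\
\ell\cdot m\cdot\ell^{-1}=s_\ell(m)\quad\mbox{for adjacent }\ell,m.\label{rel2}
\end{gather}
By Lemma \ref{letters}, $s_\ell(m)\in Km$ in (\ref{rel2}). We identify the letter $\ell^{-1}$ with the inverse of $\ell$ in $\tilde A$. The relations then hold for letters of both signs.

There are three evident homomorphisms. The first is $s:\tilde A\to\Pi$. The second is $A_X\to\tilde A$, $(e,x)\mapsto e[x]$. The third maps $\tilde A$ onto the right-angled Artin group $Q$ whose generators are the $K$-orbits of positive letters, with adjacent orbits commuting.

\begin{lemma}\label{embed}
The map $K\to\tilde A$ is injective.
\end{lemma}
\pf Assume (\ref{rel1}). By Lemma \ref{letters}(ii), relation (\ref{rel2}) for $(\ell,m)$ is equivalent to the one for $(k\ell,k'm)$. By Lemma \ref{letters}(iii) it is equivalent to the one for $(m,\ell)$, and it holds automatically if $m\in K\ell$.

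For a finite set $\Sigma$ of orbits of positive letters, define $\tilde A_\Sigma$ using only the letters in these orbits. We prove by induction on $|\Sigma|$ that $\tilde A_{\Sigma'}\to\tilde A_\Sigma$ is injective for $\Sigma'\subset\Sigma$. We may assume $\Sigma=\Sigma'\sqcup\{K\ell\}$. Let $\Lambda\subset\Sigma'$ consist of the orbits adjacent to $\ell$. The element $s_\ell\in\Pi$ preserves each of them and permutes the relations. So it induces an automorphism of $\tilde A_\Lambda$, which by induction is a subgroup of $\tilde A_{\Sigma'}$. By the first paragraph, $\tilde A_\Sigma$ is the HNN extension of $\tilde A_{\Sigma'}$ along this automorphism, with stable letter $\ell$. Hence it contains $\tilde A_{\Sigma'}$. It remains to note that $\tilde A_\emptyset=K$ and that $\tilde A$ is the direct limit of the $\tilde A_\Sigma$. \qed

\step{Making adjacent letters independent.}

\begin{lemma}\label{move}
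Let $p,q\in V^{gen}$, and suppose that $[p],[q]$ are adjacent. Then there are $y\in M$, generic over any given small field, and independent $p_1,q_1$ such that $[p_1]\in K[y*p]$ and $[q_1]\in K[y*q]$.
\end{lemma}
\pf We have $e[p]=k[p_0]$ and $e[q]=k'[q_0]$ for some $e\in\Pi$ and independent $p_0,q_0$. Take almost any $z$, then almost any $z'$, and put $a=z\bullet p$, $b=z'\bullet q$. Then $ea=(ez)^k\bullet p_0$ and $eb=(ez')^{k'}\bullet q_0$. So $e$ is a local isomorphism at $a$ and at $b$, and $ea,eb$ are independent.

Consider words $w$ in the $u_x,v_x$ whose subscripts form a generic tuple over all these data and the given field. Choose $w$ so that the locus $D$ of $(wa,wb)$ over $F_0$ has maximal dimension. It is a subvariety of a product of two types and dominates both factors. The group $\Pi$ acts on the set of all such subvarieties by diagonal strict transform, preserving dimension.

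Let $x$ be generic over everything so far. Then $u_xD$ is the locus of $(u_xwa,u_xwb)$ over $F_0(x)$. By maximality it is also the locus over $F_0$. So $u_xD$ is defined over $F_0$, and is therefore the same for all generic $x$ in a given component. The same holds for $v_x$, and both subvarieties are again maximal loci. By induction, all $\Pi$-translates of $D$ are defined over $F_0$.

Since $ew^{-1}$ is a local isomorphism at $wa$ and at $wb$, the translate $ew^{-1}D$ contains the generic point $(ea,eb)$. Thus $D$ is the whole product, i.e. $wa$ and $wb$ are independent. Hence we can choose independent points $p_1,q_1$, with $p_1$ conjugate to $wp$ over $F_0(wa)$ and $q_1$ conjugate to $wq$ over $F_0(wb)$. By Lemmas \ref{comm}(ii) and \ref{letters}(i), $[p_1]\in K[wp]$ and $[q_1]\in K[wq]$. By Lemma \ref{letters}(iii), these orbits do not change when each $v_x$ in $w$ is replaced by $u_x$. After this replacement $w=u_y$ with $y\in M$. \qed

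\step{Proof that $\pi$ is injective.}
We define a labelled graph with vertex set $H$ and two kinds of edges.
\begin{itemize}
\item For $p\in V^{gen}$ there is an {\it $L$-edge} from $h$ to $\psi(p)h$, with label $h^{-1}*[p]$.
\item There is a {\it $K$-edge} from $h$ to $h'$ with label $k$ if $z\bullet h'=z^k\bullet h$ for almost all $z$.
\end{itemize}
Reversing an edge inverts its label. Right multiplication by $g^{-1}$ is an automorphism of the graph that applies $g*$ to the labels. The {\it value} of a path with successive labels $\ell_1,\dots,\ell_n$ is $\ell_n\cdots\ell_1\in\tilde A$. We prove that {\it every path of value $1$ is closed}, using four operations that preserve the value.

\medskip
{\it 1. Shifting.} An edge $h\to h'$ with label $\ell$ gives an edge $y\bullet h\to(s_\ell y)\bullet h'$ with the same label, for all $y\in M$ generic over a suitable small field. For a $K$-edge this is the first formula of Lemma \ref{transl}(ii). For an $L$-edge we may take $h=1$, and then it says that $y*[p]=[y*p]$ and $p\bullet y=(s_py)\bullet p$.

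So a whole path can be shifted, with $y$ prescribed at any one vertex. If its value is $1$, both ends are shifted by the same element. By cancellation, the shifted path is then closed if and only if the original one is.

\medskip
{\it 2. Moving a $K$-edge forward.} Let a $K$-edge $h\to h_1$ with label $k$ be followed by an $L$-edge $h_1\to h_2$ with label $\ell$. Shift by almost any $y$ at $h$. Then $y\bullet h=y'\bullet h_1$, where $y'=y^{k^{-1}}$. So there is an $L$-edge with label $\ell$ from $y\bullet h$ to $(s_\ell y')\bullet h_2$. By Lemma \ref{transl}(ii), $s_ky=ky'$ as germs. So there is a $K$-edge with label $s_\ell(k)$ from $(s_\ell y')\bullet h_2$ to $(s_\ell s_ky)\bullet h_2$. We replace the two shifted edges by these two.

\medskip
{\it 3. Cancelling.} If $L$-edges with labels $m$ and $km$ leave the same vertex, their ends are joined by a $K$-edge with label $k$. For the vertex $1$ this is the meaning of the equality of germs $p=kq$. So successive $L$-edges with labels $m^{-1}$, $km$ can be replaced by one $K$-edge.

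\medskip
{\it 4. Transposing.} Suppose successive $L$-edges have adjacent labels. After translating the middle vertex to $1$, the labels are $[q]^{-1}$ and $[p]$. Shift at this vertex by the element $y$ of Lemma \ref{move}, and translate it back to $1$. By operation 3, at the cost of two $K$-edges we may replace our edges by
$$\psi(q_1)\to1\to\psi(p_1)$$
with $p_1,q_1$ independent. Now replace these by
$$\psi(q_1)\to p_1\bullet q_1=(s_{p_1}q_1)\bullet p_1\to\psi(p_1),$$
with labels $[p_1]$ and $[s_{p_1}q_1]^{-1}$, and undo the translations. The value is unchanged by (\ref{rel2}), and the images in $Q$ of the two $L$-labels have been transposed.

\medskip
Take a path of value $1$. By operation 2, we may keep all its $K$-edges at the end. The labels of its $L$-edges spell a word that is trivial in $Q$. A trivial word in a right-angled Artin group can be reduced to the empty word by transposing neighbouring letters that commute by a defining relation and deleting neighbouring inverse letters (see \cite{Ch}). Operations 3 and 4 perform these moves on the path. We arrive at a path of $K$-edges, and these compose to a single $K$-edge. Its label is $1$ by Lemma \ref{embed}, so its ends coincide by cancellation. Thus the original path is closed.

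Finally, let $g\in G_X$ and $\pi(g)=1$. Write $g=\psi_G(x_n)\cdots\psi_G(x_1)$ with $x_i\in V^{gen}$, where $\psi_G(\bar x)=\psi_G(x)^{-1}$. The vertices $h_i=\psi(x_i)\cdots\psi(x_1)$ form a path of $L$-edges starting at $1$. By (\ref{cocycle}), its value is the image of $\pi(g)$ in $\tilde A$. Hence $h_n=1$, so $u_g=1$ and $g=u_g\pi(g)=1$. Since $\pi(g)=\pi(h)$ implies $\pi(gh^{-1})=1$, Theorem \ref{main} follows. \qed

\subsection{Injective cocycle 7-tuples}

\begin{definition}
An injective cocycle 7-tuple $(G,A,X,\rho_{GA},\rho_{GAX},\pi,\psi_A)$ consists of groups $G$ and $A$, a variety $X$, an action $\rho_{GA}$ of $G$ on $A$ by automorphisms, a homomorphism $\rho_{GAX}:G\ltimes A\to\Bir(X)$, an injective 1-cocycle $\pi:G\to A$, and a map $\psi_A:X^{gen}\to\pi(G)$ (for some $F_0$). With $\psi_G=\pi^{-1}\psi_A$, we require the following.

(i) The maps $u_x=\rho_{GAX}(\psi_G(x))$ and $s_x=\rho_{GAX}(\psi_A(x))$ depend rationally on $x$. That is, $(x,y)\mapsto(x,u_xy)$ and $(x,y)\mapsto(x,s_xy)$ are birational and defined over $F_0$.

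(ii) For each $e\in G\ltimes A$ we have $\psi_A(ey)=e\psi_A(y)e^{-1}$ for all $y$ generic over some small field. For $e=\psi_G(x)$ or $\psi_A(x)$ this field can be taken to be $F_0(x)$.
\end{definition}

A 7-tuple defines a birational transformation
\begin{equation}\label{formula}
S(x,y)=(u_{x_1}s_{x_1}y,\ x_1),\qquad x_1=u_y^{-1}x.
\end{equation}
A morphism of 7-tuples on $X$ is a pair of homomorphisms $G\to G'$, $A\to A'$ compatible with the actions, with $\pi$, and with $\psi_A$ on the points generic over some small field. Two 7-tuples are {\it equivalent} if a third one has morphisms to both.

\begin{theorem}\label{tuples}
A birational transformation $S$ of $X\times X$ is braided and nondegenerate if and only if it is given by (\ref{formula}) for some injective cocycle 7-tuple. In this way solutions on $X$ correspond bijectively to equivalence classes of 7-tuples.
\end{theorem}
\pf Let $(X,S)$ be a solution. Then $G_X$, $A_X$, $\pi$ and $\psi_A$ form a 7-tuple that gives back $S$. Indeed, $\pi$ is injective by Theorem \ref{main}. It suffices to check (ii) on generators, where it follows from the relations of $A_X$.

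Conversely, take a 7-tuple and a square $S(x,y)=(y_1,x_1)$. Let $g,h,g_1,h_1$ be the images of $x,y,x_1,y_1$ under $\psi_G$. By (ii) and (\ref{cocycle}),
$$\pi(gh)=\psi_A(x_1)\psi_A(y)=\psi_A(s_{x_1}y)\psi_A(x_1)=\pi(h_1g_1).$$
So $gh=h_1g_1$, and $u_xu_y=u_{y_1}u_{x_1}$. Condition (ii) also gives $s_ps_qs_p^{-1}=s_{s_pq}$ and $u_ps_qu_p^{-1}=s_{u_pq}$. Hence $S'$ is braided and $J_3S_iJ_3^{-1}=S_i'$, so $S$ is braided.

The map $(x,y)\mapsto(x_1,y)$ is birational by (i). For the other half of nondegeneracy, put $P(g)=g\pi(g)$ and $\tau(h)=h\pi(h)h^{-1}=\pi(h^{-1})^{-1}$ in $G\ltimes A$. By (ii) we have $\pi(h_1)=P(g_1)\pi(h)P(g_1)^{-1}$ and $h_1P(g_1)=P(g)h$. Therefore
$$\tau(h_1)=P(g)\tau(h)P(g)^{-1}.$$
As $\tau$ is injective, the pair $(x,y_1)$ determines $h$. Hence it determines $x_1$, and then $y$. So $(x,y)\mapsto(x,y_1)$ is injective on generic points. It sends each component of $X\times X$ to one of the same dimension, and there are finitely many components. Thus it is birational.

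Equivalent 7-tuples give the same $S$. If two 7-tuples give the same $S$, they have the same $u_x$ and $s_x$. Let $G''\subset G\times G'$ be generated by the pairs $(\psi_G(x),\psi_{G'}(x))$, with $x$ generic over both ground fields. Let $A''\subset A\times A'$ be generated by the $G''$-translates of the pairs $(\psi_A(x),\psi_{A'}(x))$. With the cocycle $\pi\times\pi'$ these groups form a 7-tuple that maps to both. \qed

{\noindent\underline{Remark.}} For sets, \cite{S} selects a smallest representative of each class, the faithful 7-tuple. Our representative $(G_X,A_X)$ is the analogue of the one in Theorem 2.5 of \cite{S}, and we do not claim that a faithful one exists in positive dimension. If $S$ is unitary, i.e. $s_x=1$, then $A_X$ is a right-angled Artin group. We do not know whether it can always be replaced by an abelian group.

\section{Examples}
\subsection{A solution with no bijective cocycle}

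Let $G=\C^*$ act by multiplication on $A=\C$ and on $X=\C$, and let $A$ act trivially on $X$. Put $\pi(g)=1-g^{-1}$ and $\psi_A(x)=x$. This 7-tuple has $u_xy=y/(1-x)$ and gives the solution
\begin{equation}\label{line}
S(x,y)=\Big(\frac{y}{1-x+xy},\ x(1-y)\Big).
\end{equation}

\begin{theorem}
No 7-tuple giving the solution (\ref{line}) has a surjective cocycle.
\end{theorem}
\pf Take any such 7-tuple, let $x$ be generic and put $y=1-x$. Suppose that $\psi_A(x)\psi_A(y)=\pi(g)$, and let $\gamma\in\Bir(X)$ be the image of $g$. Let $z$ be generic over a large enough small field. The points $x'=x/(1-z)$ and $y'=y/(1-z)$ are independent, and $\psi_A(z)$ commutes with $\psi_A(x)$ and $\psi_A(y)$. Hence $\pi$ takes the value $\psi_A(x)\psi_A(y)\psi_A(z)$ on both elements
$$\psi_G(\gamma z)\,g\qquad\mbox{and}\qquad\psi_G(u_{y'}x')\,\psi_G(y')\,\psi_G(z),$$
so they are equal. The second acts on $X$ as multiplication by $1/(1-x-y-z)=-1/z$. Thus $\gamma$ is multiplication by a constant $c$ with $c/(1-cz)=-1/z$. This equation has no solution. \qed

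\subsection{Geometric crystals}

Let $X=(\C^*)^n$, $n\ge2$. Let $P$ be the $n\times n$ matrix with $P_{i,i+1}=1$, $P_{n,1}=\lambda$ and zeros elsewhere. For $x\in X$ put $M_x(\lambda)={\rm diag}(x)-P$. Its determinant is $a-\lambda$, where $a=x_1\cdots x_n$. The kernel of $M_x(a)$ is spanned by $\xi=(1,x_1,\dots,x_1\cdots x_{n-1})$.

The map $x\mapsto(a,[\xi])$ identifies $X$ birationally with $\C\times{\mathbb P}^{n-1}$. The group $GL_n(\C(\lambda))$ acts birationally on it by $g(a,[\xi])=(a,[g(a)\xi])$. By \cite{E}, Sections 4 and 5 (see also \cite{SV}, Example 3), the geometric crystal solution is the unitary solution for which $u_x$ is the action of $M_x$.

Let $G$ be generated by the matrices $M_x$. For $a\in\C$ let $O_a\subset\C(\lambda)$ be the local ring at $a$, and let $\Lambda_a=O_a^n$. Let $A$ be the free abelian group on the set of all $O_a$-lattices in $\C(\lambda)^n$, $a\in\C$. The group $G$ permutes the lattices, and we let $A$ act trivially on $X$. Define
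$$\pi(g)=\sum_{a\in\C}\big([g^{-1}\Lambda_a]-[\Lambda_a]\big).$$
This is a 1-cocycle, and
$$\psi_A(x):=\pi(M_x)=\Big[\Lambda_a+\C\,\frac{\xi}{\lambda-a}\Big]-[\Lambda_a].$$
So $\psi_A(gx)=g*\psi_A(x)$ whenever $g$ is regular and invertible at $a$.

Let us check that $\pi$ is injective. At $\lambda=\infty$ every $g\in G$ has an expansion $(-P)^m(1+\sum_{j>0}D_jP^{-j})$ with $D_j$ diagonal and $m=\deg\det g$. If $\pi(g)=0$, then $g\in GL_n(\C[\lambda])$. So $m=0$, and $g$ is a constant lower unitriangular matrix. On the other hand, every $M_x(0)$ is invertible and upper triangular, hence so is $g(0)$. Therefore $g=1$.

Thus the solutions considered in \cite{E} come from an injective cocycle 7-tuple with abelian $A$. By Theorem \ref{tuples}, this also reproves their nondegeneracy and the QYBE for them.

\end{document}
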